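\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm,enumitem,framed}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\IP}{\mathsf{IP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Sim}{\mathsf{Sim}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\eps}{\epsilon}

\title{An Algebrization Barrier for Doubly Efficient Unambiguous Proofs}
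\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Hong, Kalai, and Xi recently gave doubly efficient interactive proofs for polynomial-space computations of length $T=n^{O(\log n)}$. We show that, for a natural class of protocols, algebrizing techniques cannot go further. For every $T=n^{\omega(\log n)}$, up to $2^{n^{o(1)}}$, there is an oracle with a low-degree extension relative to which some linear-space computation of length $T$ has no doubly efficient \emph{unambiguous} proof with $n^{1-\Omega(1)}$ rounds whose prover works in parallel once it has run the computation. The prover's messages may be arbitrary functions of what it reads.

The separation follows from a trade-off: in this setting, $\ell$ rounds and cost $c$ can certify only $c^{O(\log \ell)}$ steps. In particular, communication $T^\eta$ requires $2^{\Omega(1/\eta)}$ rounds, so the exponential round complexity of the Reingold--Rothblum--Rothblum protocol is inherent for this class.
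\end{abstract}

\tableofcontents

\section{Introduction}

Interactive proofs allow a weak verifier to check a long computation that someone else has performed. For computations that use little memory, it is still unknown how cheap this can be made for both parties at once.

\paragraph{Doubly efficient $\IP$s}
By $\IP=\PSPACE$ \cite{LFKN92,Sha92}, a computation with time $T$ and space $S$ can be verified in time $\poly(S)$, but the prover's work is exponential in $S$. Goldwasser, Kalai, and Rothblum \cite{GKR15} asked for provers that run in time $\poly(T)$, and constructed them for shallow circuits. For bounded space, Reingold, Rothblum, and Rothblum \cite{RRR16} achieved communication $T^\eta\cdot\poly(S)$ with a number of rounds that is exponential in $1/\eta$. Berger, Goyal, Hong, and Kalai \cite{BGHK25} improved the range of $T$ that a polynomial-time verifier can handle. Both works construct \emph{unambiguous} proofs, in which a prover that departs from the prescribed messages is caught even when the statement is true.

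The best known protocol is due to Chen, Hong, Kalai, and Xi \cite{CHKX26}. It has $2^{O(\sqrt{\log T})}\cdot\poly(\log S)$ rounds and verification time $2^{O(\sqrt{\log T})}\cdot\poly(S)$, which is polynomial for $T=n^{O(\log n)}$. The goal of this line of work is to replace $2^{O(\sqrt{\log T})}$ by $\poly(\log T)$. It is natural to ask whether the present bound reflects a real obstacle.

\paragraph{Algebrization}
Ordinary oracle separations cannot answer this question, since $\IP=\PSPACE$ itself does not relativize. The standard model for techniques based on arithmetization is that of Aaronson and Wigderson \cite{AW09}. The computation queries a Boolean oracle, and the prover and verifier may query a low-degree extension of it. In this model $\IP=\PSPACE$ holds. A lower bound must therefore cope with a verifier whose every query can depend on all steps of the computation.

\subsection{Our Result}

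We prove a lower bound for public-coin unambiguous proofs with a \emph{parallel} prover. Such a prover runs the computation, and then makes its remaining queries in few rounds of adaptivity.

\begin{theorem}[Our Barrier, Informal]\label{thm:inf-sep}
Let $n^{\omega(\log n)}\le T\le 2^{n^{o(1)}}$. Relative to some oracle and a low-degree extension of it, there is a language decidable in time $T\cdot\poly(n)$ and space $O(n)$ that has no unambiguous proof with a $\poly(n)$-time verifier, $n^{1-\Omega(1)}$ rounds, and a $\poly(T)$-time parallel prover.
\end{theorem}

This is the threshold at which the protocol of \cite{CHKX26} stops being polynomial. Behind it is a trade-off between rounds and communication.

\begin{theorem}[Our General Trade-off, Informal]\label{thm:inf-gen}
Consider an unambiguous proof for $T$ steps of pointer chasing in space $S$, relative to a low-degree extension, with a $\poly(T)$-time prover. Suppose that the communication, the verifier's queries, and the prover's additional adaptivity are all at most $c$. If the number of rounds $\ell$ satisfies $\ell\log\ell\ll S/\log (cT)$, then
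\[
\ell\ \ge\ 2^{\Omega(\log T/\log c)} .
\]
\end{theorem}

For $c=T^\eta$ this gives $2^{\Omega(1/\eta)}$ rounds. Balancing $\ell$ against $c$ gives $2^{\Omega(\sqrt{\log T})}$. Neither party's computation is restricted, and the messages need not have any algebraic form.

\paragraph{What we do not prove}
We do not settle whether a doubly efficient $\IP=\PSPACE$ theorem holds, nor do we rule out every algebrizing proof of it. Our extensions are over fields of characteristic two, as in \cite{AB18,CHKX26}, and we need three hypotheses:
\begin{enumerate}[label=(\roman*),nosep]
\item the proof is unambiguous, with error at most a small constant times $1/\ell$;
\item the number of rounds is somewhat smaller than the space bound;
\item the prover is parallel.
\end{enumerate}
These hypotheses are modeled on known constructions. The protocols of \cite{RRR16,BGHK25} are unambiguous, and the round complexities in \cite{RRR16,BGHK25,CHKX26} are at most polylogarithmic in $S$. Their provers send checksums, low-degree extensions, and sumcheck messages computed from the tableau. We use this only as motivation: we do not prove oracle versions of those protocols, and \cite{CHKX26} does not claim unambiguity. Our result says that an algebrizing improvement on $2^{\Theta(\sqrt{\log T})}$ over binary fields must give up one of (i)--(iii).

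\subsection{Additional Related Work}

Turning unique certificates into a query algorithm, by splicing two oracles together, goes back to Blum and Impagliazzo \cite{BI87}. Learning the likely queries of another party is the method of Impagliazzo and Rudich \cite{IR89} and of Barak and Mahmoody \cite{BM09}. Mahmoody, Moran, and Vadhan \cite{MMV11} perform such learning in parallel batches. Closest in spirit are the impossibility results for verifiable delay functions in the random oracle model \cite{MSW20,GRY25}. There the oracle has no algebraic structure, and a cheap verifier implies a shallow evaluator. Low-degree extensions change the picture, because they are what makes checksums and sumcheck usable. Lemma~\ref{lem:sep} is a two-set version of a lemma of \cite{AW09}. Lemma~\ref{lem:restart} is a counting argument of the kind used for random oracles with auxiliary input \cite{Unr07}.

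With computational soundness the situation is different. Assuming one-way functions, Rothblum \cite{Rot26} recently obtained arguments for bounded space whose verifier depends on $T$ only through $\poly(\log T)$ and the security parameter.

\section{Technical Overview}

The oracle specifies a random function on $n$-bit strings for each of $T$ \emph{layers}. The computation applies these functions in order, and traces a \emph{path}. We treat the claimed endpoint as message number zero.

\paragraph{Unambiguity Gives Prediction}
We show, by backward induction on $t$, that the honest message $m_t$ can be guessed from the earlier messages by a \emph{predictor} that sees only a small part of the path. For $t=0$ this is absurd.

Suppose that all later messages can be predicted. Then a candidate for $m_t$ can be tested: play out the rest of the protocol using the later predictors, and run the verifier. Now take two oracles $O,O'$ that agree on everything the $t$-th predictor has seen, but have different $t$-th messages. Suppose that the tester's queries on $O$ and the prover's queries on $O'$ overlap only in what the predictor has seen. Splicing gives an oracle on which a wrong message passes the test, which contradicts unambiguity. So it suffices for the predictor to read whatever the tester and the prover have in common.

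\paragraph{Barriers from a Binary Counter}
The predictor must read the stretches of the path that the tester reads. Done naively, these stretches lengthen by a factor of $\poly(c)$ in each round, which yields only $\ell\ge\Omega(\log T/\log c)$.

Instead, we give each round $t$ a random set $B_t$ of \emph{barrier} layers. The predictor follows the path freely until it meets a barrier. We need the later predictors to miss $B_t$ altogether. Write layers in base $\lambda=\poly(c)$, and write $t$ in binary. Wherever $t$ has a $0$, the corresponding digit of a barrier layer is fixed at random. Wherever $t$ has a $1$, the digit is free. If $t<t'$, then at the first bit where they differ, $B_t$ fixes a digit that $B_{t'}$ leaves free. Hence a stretch between two barriers of $B_{t'}$ meets $B_t$ with probability at most $2/\lambda$. The construction needs only $\log\ell+O(1)$ digits, and this is the source of the bound $T\le c^{O(\log\ell)}$.

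\paragraph{Queries to the Extension}
The predictor must also read the prover's likely queries to the extension. These can reveal the path at a barrier by interpolation. We do not try to prevent this. We let the predictor cross one barrier per batch of queries, and stop after a random number of batches. The transcript has only $c$ bits, so in most batches it carries almost no information about the values being read. Such a batch does not create new overlaps between tester and prover, and it resolves one more level of the prover's adaptivity.

One more ingredient is needed. The tester and the predictor might each be ignorant of a path entry, yet span it together, like two servers in private information retrieval. Using an extension of individual degree three excludes this.

\section{Preliminaries}

Logarithms are base two. Distance between distributions is statistical distance, and divergence is Kullback--Leibler divergence.

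\subsection{Algebraic Oracles and Pointer Chasing}

Fix $n$ and $T$. Let $\cP$ be the space of polynomials over $\F_2$ in $\lceil\log(T+1)\rceil+n$ variables, with individual degree at most $3$. An \emph{oracle} is a tuple $O\in\cP^n$. A query is a \emph{point} $z$ with coordinates in a finite field $\K\supseteq\F_2$, and its answer is $O(z)\in\K^n$. The \emph{weight} of $z$ is $[\K:\F_2]$, and $|V|$ denotes the total weight of a set $V$ of points. Boolean points have weight one and are called \emph{entries}. We write an entry as $(u,x)$, where $u$ is its \emph{layer} and $x\in\{0,1\}^n$.

The \emph{path} of $O$ is given by $Y_0=0^n$ and $Y_{u+1}=O(u,Y_u)$. The \emph{path entries} are $w_u=(u,Y_u)$ for $0\le u\le T$. \emph{Pointer chasing} is the problem of deciding, given $y$, whether $y=Y_T$.

Written in a basis of $\K$, a query applies $[\K:\F_2]$ linear functionals on $\cP$ to each coordinate of $O$. We write $\spn V$ for the span of the functionals arising from $V$. The values of $O$ on $V$ determine its values on $\spn V$. A uniform oracle takes independent uniform values in $\F_2^n$ on linearly independent functionals.

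Subspaces $X$ and $Z$ are \emph{independent over} a subspace $V$ if $(X+V)\cap(Z+V)=V$. We apply this term to sets of points through their spans. In this case, given the values of a uniform oracle on $V$, its values on $X$ and on $Z$ are independent.

\subsection{Unambiguous Proofs}

In round $t\in\{1,\dots,\ell\}$ the verifier sends uniform coins $\rho_t$, and the prover replies with a message of fixed length. At the end, the verifier queries $O$ and decides deterministically. The honest prover is deterministic.

\begin{definition}[Unambiguous Proof, following \cite{RRR16}]
A protocol is an \emph{unambiguous proof} for pointer chasing with error $\eps$ if the following hold for every oracle.
\begin{itemize}[nosep]
\item \textbf{Completeness:} if $y=Y_T$, the honest prover is always accepted.
\item \textbf{Soundness:} if $y\ne Y_T$, every prover is accepted with probability at most $\eps$.
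\item \textbf{Unambiguity:} if $y=Y_T$ and a prover first deviates in round $t$, then for every $\rho_{\le t}$ it is accepted with probability at most $\eps$ over the remaining coins.
\end{itemize}
The protocol has \emph{cost} $c\ge \ell$ if $y$ and the prover's messages total at most $c$ bits, and the verifier's queries have total weight at most $c$.
\end{definition}

Put $m_0=Y_T$, and let $m_1,\dots,m_\ell$ be the honest messages on input $m_0$. Soundness is then unambiguity for round $0$.

\begin{definition}[Parallel Prover]
Let $A\ge1$. The honest prover is \emph{$(q,A)$-parallel} if, for every $t$ and $\rho_{\le t}$, there are sets of points $Z_0(O)\subseteq\dots\subseteq Z_A(O)$ with the following properties. The set $Z_0$ consists of the path entries, and $|Z_A|\le q$. The set $Z_{i+1}$ is determined by $Z_i$ and the values on it. The messages $m_0,\dots,m_t$ are determined by $Z_A$ and the values on it.
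\end{definition}

Note that $c\ge n$ and $q>T$.

\subsection{Closures}

The \emph{closure} $\cl(V)$ of a set of points consists of two kinds of entries. It contains the entries in $V$. It also contains each entry $w$ such that every multilinear polynomial over $\F_2$ that vanishes on the non-Boolean points of $V$ vanishes at $w$. Closure is monotone, and adding an entry to $V$ adds only that entry to the closure.

\begin{lemma}[Separation]\label{lem:sep}
We have $|\cl(V)|\le|V|$. Moreover, the entries outside $\cl(V_1)\cup\cl(V_2)$ are linearly independent modulo $\spn{V_1\cup V_2\cup\cl(V_1)\cup\cl(V_2)}$.
\end{lemma}

\begin{proof}
Restricted to multilinear polynomials, $\spn V$ contains evaluation at every entry of $\cl(V)$. These evaluations are linearly independent, which proves the first statement. Let $w\notin\cl(V_1)\cup\cl(V_2)$. For $i=1,2$, choose a multilinear $p_i$ that vanishes on the non-Boolean points of $V_i$ and has $p_i(w)=1$. Multiply $p_1p_2$ by the multilinear indicator of $w$. The product lies in $\cP$, equals $1$ at $w$, and vanishes on $V_1\cup V_2$ and on all other entries.
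\end{proof}

\subsection{Procedures, Restarts, and Advice}

A \emph{procedure} receives an input and random coins, and works in stages. In each stage it names a set of points. Its \emph{view} $V$ consists of all points named so far, together with their closure. It is given the values of $O$ on $V$. It is also given a \emph{flag} for each entry of $V$, which says whether that entry is on the path. Its \emph{size} is the final value of $|V|$.

A \emph{frontier} is a path entry $w_u\notin V$ such that $u=0$ or $w_{u-1}\in V$. A \emph{restart} is a path entry that joins $V$ in a stage at whose beginning it was not a frontier. A procedure with $r$ restarts never has more than $r+1$ frontiers.

Order the entries of the view by stage, and lexicographically within a stage. The \emph{restart list} gives the positions of the restarts in this order. The flags can be computed from this list and the values read. So, for a fixed input, coins, and list, a procedure is an ordinary decision tree, which can be run on any oracle. We call this tree its \emph{flag-free version}. The tree halts if it would exceed the size bound of the procedure.

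\begin{lemma}[Few Restarts]\label{lem:restart}
Let $Q>T$ satisfy $4Q^3\le2^{n/2}$, and let $O$ be uniform. Consider a procedure of size at most $Q$ whose input is any function of $O$ and the coins that takes at most $2^b$ values. Its number of restarts $r$ satisfies $\Pr[r\ge R]\le2^{b-nR/2}$ for every integer $R\ge1$. In particular, $\E r\le b+2$.
\end{lemma}

\begin{proof}
Fix the coins, an input, and the positions of the first $R$ restarts. For given coins there are at most $2^bQ^R$ choices. Run the flag-free version through the stage that contains the last of these positions. Then read $w_0,\dots,w_T$, one per stage. At most $2Q$ entries are read in all.

Within each stage, reveal the values of the new entries one at a time, before the values of the other points. By Lemma~\ref{lem:sep}, each is uniform given everything revealed before it. Call $(u,x)$ a \emph{hit} if $(u+1,O(u,x))$ has joined the view by the end of the stage in which $(u,x)$ is read. This has conditional probability at most $2Q/2^n$. If the fixed choices are the true ones, then each of the $R$ restarts $w_u$ makes $w_{u-1}$ a hit. The probability of $R$ hits is at most $(4Q^2/2^n)^R$, and a union bound finishes the proof.
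\end{proof}

\begin{lemma}[Advice Budget]\label{lem:kl}
Let $O$ be uniform, and let $\alpha$ be a function of $O$ and of independent coins. Consider a decision tree that is given $\alpha$ and the coins, and reads $O$ in phases. Let $\kappa_i$ be the expected divergence between two laws for the answers in phase $i$: their true law given $\alpha$, the coins, and the earlier answers; and their law for a uniform oracle that is consistent with the earlier answers. Then $\sum_i\kappa_i$ is at most the entropy of $\alpha$.
\end{lemma}

\begin{proof}
Fix the coins. Let $u_\alpha(a)$ be the probability that a uniform oracle gives the answers $a$ to the tree for $\alpha$. By the chain rule, $\sum_i\kappa_i=\E\log(\Pr[a\mid\alpha]/u_\alpha(a))$. Now use $\Pr[a\mid\alpha]\le u_\alpha(a)/\Pr[\alpha]$.
\end{proof}

\section{A Lower Bound for Space-bounded Computation}

\begin{theorem}[Formal Statement of Theorem~\ref{thm:inf-gen}]\label{thm:main}
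There is a constant $C$ for which the following holds. Suppose that pointer chasing with parameters $n,T$ has an $\ell$-round unambiguous proof with cost $c$, error $\eps\le1/(C\ell)$, and a $(q,A)$-parallel prover. If
\[
n\ \ge\ C\,\ell\,\log(\ell+1)\,\log(qcA),
\]
then $T\le(cA)^{C\log(\ell+1)}$.
\end{theorem}

We prove this in Section~\ref{sec:pred}. First we derive its consequences.

\begin{corollary}[Formal Statement of Theorem~\ref{thm:inf-sep}]
Let $T(n)$ be non-decreasing and computable in time $\poly(n)$ and space $O(n)$, with $n^{\omega(\log n)}\le T(n)\le2^{n^{o(1)}}$. There are a Boolean oracle, an extension of it over $\F_2$ of individual degree $3$, and a language with the following properties. The language is decidable with the Boolean oracle in time $T\cdot\poly(n)$ and space $O(n)$. For no constants $\gamma,K>0$ does it have a public-coin unambiguous proof, relative to the extension, with error $1/n$, at most $n^{1-\gamma}$ rounds, verifier time $n^K$, and a $T^K$-time prover that, after running the computation, uses $n^K$ rounds of parallel queries per message.
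\end{corollary}

\begin{proof}
For each $n$ we choose some $O\in\cP^n$, and put the $\iota$-th bit of $O(u,x)$ at address $(u,x,\iota)$. Different values of $n$ use different address lengths. We extend multilinearly in $\iota$, so one query to $O$ answers a query to the extension. The language consists of the strings $y$ with $y=Y_{T(|y|)}$, for the $O$ chosen at length $|y|$.

Enumerate the protocols, clocked so that they obey the resource bounds. For each protocol in turn, take a large $n$ whose part of the oracle is still undefined. Set to zero all other undefined parts that the protocol can reach at this input length. What remains is a protocol for pointer chasing with $c,A\le\poly(n)$, $\log q=n^{o(1)}$, and $\ell\le n^{1-\gamma}$. If it were an unambiguous proof with error $1/n$, Theorem~\ref{thm:main} would give $T\le n^{O(\log n)}$. So completeness, soundness, or unambiguity fails for some $O$. Fix this $O$, and continue.
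\end{proof}

\begin{corollary}
Consider unambiguous proofs for pointer chasing with error at most $1/n$ and a $(q,A)$-parallel prover, where $q\le(nT)^K$ for a constant $K$.
\begin{enumerate}[label=(\alph*),nosep]
\item If $\ell$ is constant, $n=\omega(\log T)$, and $c,A\le T^{\eta}$, then $\ell+1\ge2^{1/(2C\eta)}$ for all large $T$.
\item If for all $n$ and $T$ there is such a proof with $\ell\le g(T)\sqrt n$ and $c,A\le g(T)\,n^K$, then $g(T)\ge2^{\Omega(\sqrt{\log T})}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is immediate from Theorem~\ref{thm:main}. For (b), take $n=\lceil2^{\kappa\sqrt{\log T}}\rceil$ for a small constant $\kappa>0$. If $g(T)\le n^{1/4}$ and $T$ is large, the theorem applies and gives $\log T\le C(2K+1)\log^2n$. This is false when $\kappa$ is small enough.
\end{proof}

\section{Predicting the Prover's Messages}\label{sec:pred}

Assume that the hypotheses of Theorem~\ref{thm:main} hold and its conclusion fails. Throughout this section $O$ is uniform.

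\subsection{Our Construction}

\paragraph{Parameters}
Let $L=\lceil\log(\ell+1)\rceil$, and set
\begin{gather*}
\delta=\frac1{C_0\ell},\qquad s=8c,\qquad k=\lceil2s/\delta\rceil,\qquad J=(cA)^{C_1},\qquad \lambda=(cA)^{C_2},\\
\Gamma=q\,(cA)^{C_3},\qquad M_t=\Gamma^{\ell+1-t},\qquad Q=\Gamma^{\ell+2}.
\end{gather*}
The integer constants $C_1,C_2,C_3$ are fixed in this order by estimates below, which use only $1/\delta\le c$. The constant $C_0$ is fixed in Section~\ref{sec:finish}. We choose $C$ last, large enough that
\begin{equation}\label{eq:par}
1/\delta\le n\le c,\qquad \eps\le\delta/24,\qquad \log(2Q)\log(6/\delta)\le n/6,\qquad T\ge\lambda^{L+2}.
\end{equation}
In particular $Q$ satisfies the hypotheses of Lemma~\ref{lem:restart}.

\paragraph{The barriers}
Write each round $t\in\{0,\dots,\ell\}$ in binary as $t_1\cdots t_L$. Write each layer $u<\lambda^{L+2}$ in base $\lambda$ as $u_0u_1\cdots u_{L+1}$. In both cases the most significant digit comes first. Choose independent uniform digits $a_\sigma$, one for each binary string $\sigma$ of length at most $L$ that ends in $0$. Also choose an independent uniform \emph{private digit} $a^t$ for each round $t$. Define
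\[
B_t=\bigl\{u<\lambda^{L+2}\ :\ u_{L+1}=a^t,\text{ and }u_i=a_{t_1\cdots t_i}\text{ for all $i\in\{1,\dots,L\}$ with }t_i=0\bigr\}.
\]

\begin{lemma}\label{lem:barrier}
Let $t<t'$. Fix $B_{t'}$ and an interval of layers that is disjoint from it. Conditioned on $B_{t'}$, this interval meets $B_t$ with probability at most $2/\lambda$.
\end{lemma}

\begin{proof}
Let $i$ be the first position where $t$ and $t'$ differ, so that $t_i=0$ and $t'_i=1$. The digit $a=a_{t_1\cdots t_i}$ is independent of $B_{t'}$. A \emph{block} is a set of layers obtained by fixing the digits $u_0,\dots,u_i$. Call a block \emph{admissible} if its digits $u_1,\dots,u_{i-1}$ satisfy the constraints that $B_t$ and $B_{t'}$ share. Every admissible block contains a layer of $B_{t'}$, so the interval meets at most two admissible blocks. Every layer of $B_t$ lies in an admissible block with $u_i=a$.
\end{proof}

\paragraph{The predictors}
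The predictor $\Pi_t$ is a procedure. It knows $B_t$ and $\rho_{\le t}$, and its input is $\tau=(m_0,\dots,m_{t-1})$. Let $\cK_j$ denote what it knows before step $j$: its input, the coins it has used, and its view $V_j$ with the values and flags. Let $\mu_j$ be the law of $O$ given $\cK_j$, when $\tau$ is the honest prefix. If this conditioning event is empty, the predictor stops and outputs zeros. The sets $Z_i$ always refer to the coins $\rho_{\le t}$.

\begin{framed}
\noindent\textbf{Predictor $\Pi_t$.} To \emph{extend} means: while some frontier lies in a layer outside $B_t$, name it, one entry per stage.
\begin{enumerate}[label=(\arabic*),nosep]
\item Extend.
\item For $j=0,\dots,J-1$, perform step $j$:
\begin{enumerate}[label=(\alph*),nosep]
\item Choose a uniform number in $\{0,\dots,M_t-1\}$, and draw that many independent oracles from $\mu_j$. Let $H_j$ be the union of their sets $Z_A$.
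\item In a single stage, name $H_j$ and all frontiers.
\item Extend.
\end{enumerate}
\item Choose $j^*$ uniformly in $\{A,\dots,J\}$, draw $O'$ from $\mu_{j^*}$, and output $m_t(O')$.
\end{enumerate}
\end{framed}

At the start of every step, all frontiers lie in layers of $B_t$. The size of $\Pi_t$ is at most $4JqM_t$, which is less than $Q$.

Let $p_t$ be the probability that each of $\Pi_t,\dots,\Pi_\ell$, given the honest prefix, outputs the honest message. This probability is over $O$, the barriers, and all coins. We set $p_{\ell+1}=1$.

\begin{proposition}\label{prop:step}
For every $t\in\{0,\dots,\ell\}$ we have $p_t\ge p_{t+1}-O(\delta)$, with an absolute implied constant.
\end{proposition}

\paragraph{The tester}
Fix $t$, and write $m=m_t$. A \emph{continuation} consists of coins $\rho_{t+1},\dots,\rho_\ell$ together with coins for $\Pi_{t+1},\dots,\Pi_\ell$. It \emph{succeeds} on $O$ if all of these predictors output the honest messages when given the honest prefixes. For given barriers and $\rho_{\le t}$, call $O$ \emph{good} if a random continuation succeeds on it with probability at least $\delta$.

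Draw $k$ independent continuations $\omega=(\omega_1,\dots,\omega_k)$. Let $I$ be the set of indices of the first $s$ that succeed, or $I=\emptyset$ if fewer than $s$ succeed. Then $I$ takes at most $(6/\delta)^s$ values. By the Chernoff bound,
\begin{equation}\label{eq:chernoff}
\Pr[O\text{ is good and }I=\emptyset]\le e^{-s/4}\le\delta .
\end{equation}

The \emph{tester} is a procedure with input $(\tau,m,I)$ and coins $\omega$. For each $i\in I$ in turn, it plays out the protocol from the prefix $(\tau,m)$ using $\omega_i$. It obtains each later message by running the predictor for that round, and then it runs the verifier. Let $X$ be the tester's view. By completeness, all of these runs accept on $O$. When we condition on $X$, we mean the tester's entire record, including its input, coins, values, and flags.

\subsection{Analysis of Our Construction}

\subsubsection{The tester avoids the barrier}

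\begin{claim}\label{clm:avoid}
We have $|X|\le\delta M_t/A$. The probability that $X$ contains a path entry in a layer of $B_t$ is at most $\delta$.
\end{claim}

\begin{proof}
Consider the procedure that handles all $k$ continuations, running the later predictors on the \emph{honest} prefixes and the verifier on the \emph{honest} transcripts. Its input consists of these transcripts, which total at most $(k+1)c$ bits. Its view $X^+$ contains $X$. Its size is at most $2k(4\ell JqM_{t+1}+c)$, which is at most $\delta M_t/A$ for large $C_3$.

We divide the path entries in $X^+$ into two classes. The first class consists of the entries named while some $\Pi_{t'}$ extends. Each of the at most $k\ell$ predictor runs extends $J+1$ times. A run with $r$ restarts names at most $r+1$ intervals of layers each time, and these intervals are disjoint from $B_{t'}$. Here $\E r\le c+2$ by Lemma~\ref{lem:restart}. The run depends on the barriers only through $B_{t'}$. By Lemma~\ref{lem:barrier}, this class meets $B_t$ with probability at most $k\ell(J+1)(c+3)\cdot2/\lambda$.

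The remaining path entries join $X^+$ during a stage (2b) or a verifier query. There are at most $k(\ell J+c)$ such stages. Let $r^+$ be the number of restarts of the whole procedure, so that $\E r^+\le(k+1)c+2$. Apart from restarts, each stage adds at most $r^+ +1$ path entries. The procedure is independent of the private digit $a^t$, so each of these entries lies in $B_t$ with probability at most $1/\lambda$. For large $C_2$, the two classes together contribute at most $\delta$.
\end{proof}

\subsubsection{The predictor separates the tester from the prover}

In this subsection we fix the barriers and $\rho_{\le t}$. Let $\zeta$ be the conditional probability of the event in Claim~\ref{clm:avoid}.

Define an experiment $\cC_j$ as follows. Draw $O$, run the tester and $\Pi_t$ on it with independent coins, and draw a fresh $O'$ from $\mu_j$. For $1\le i\le A$, let
\[
f(j,i)=\Pr_{\cC_j}\bigl[X\text{ and }Z_i(O')\text{ are not independent over }V_j\bigr].
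\]
Also set $f(j,0)=\zeta+\delta$.

\begin{claim}\label{clm:indep}
$\E_{j^*}f(j^*,A)\le\zeta+O(\delta)$.
\end{claim}

\begin{proof}
We compare $\cC_j$ with $\cC_{j+1}$. Let $\cD$ consist of $\cK_j$, the coins of step $j$, and $H_j$. The last two are independent of $O$ given $\cK_j$. So in $\cC_j$ we may regard $O'$ as drawn from the law of $O$ given $\cD$. Put
\[
U=\spn{V_j\cup H_j\cup\cl(V_j\cup H_j)}.
\]
For an oracle $G$, start at each frontier of $V_j$ and follow $G$ until just before the next layer of $B_t$, or through layer $T$ if there is none. Let $N(G)$ be the set of entries visited. Let $h(G)$ consist of $N(G)$ and the values of $G$ on $P(G)=U+\spn{N(G)}$.

The knowledge $\cK_{j+1}$ determines $(\cD,h(O))$. If step $j$ has no restart, then $\cK_{j+1}$ is in turn determined by $(\cD,h(O))$, and $\spn{V_{j+1}}=P(O)$. Let $\pi_j$ be the probability that step $j$ has a restart. By Lemma~\ref{lem:restart}, $\sum_j\pi_j\le c+2$.

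\medskip\noindent\emph{Most steps look uniform.}
A \emph{context} $\cY$ is one of the following: nothing; the tester's record; or some $Z_i(O)$ with its values, for $0\le i\le A$. Let $G$ be uniform among the oracles that agree with $O$ on $V_j$ and on the points of $\cY$. Let $d_j(\cY)$ be the expected divergence between the laws of $h(O)$ and $h(G)$, given $(\cD,\cY)$.

Apply Lemma~\ref{lem:kl} to the tree that first reads the context and then runs the flag-free version of $\Pi_t$, reading $h$ as the first phase of each step. The advice $\alpha$ consists of $\tau,m,I$ and the restart lists of the tester and the predictor. Each restart takes $O(\log Q)\le O(n)$ bits to describe. So by Lemma~\ref{lem:restart}, $\alpha$ has entropy $c^{O(1)}$. Dropping the extra conditioning on $\alpha$ and the coins only decreases the expected divergence, by convexity. Hence $\sum_jd_j(\cY)\le c^{O(1)}$ for each context.

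Let $d_j$ be the sum of $d_j(\cY)$ over the $A+3$ contexts, and put $\gamma_j=\pi_j+\sqrt{d_j}$. By Cauchy--Schwarz,
\begin{equation}\label{eq:gamma}
\sum_j\gamma_j\le c+2+\sqrt{JA\,c^{O(1)}} .
\end{equation}

\medskip\noindent\emph{Simulating the prover from the step.}
We define a randomized map $\Sim$ that takes $\cD$ and $h=h(G)$, and produces a candidate for $Z_A$ with its values. Write $N=N(G)$, $P=P(G)$, and $W_i=\spn{V_j\cup Z_i}$.
\begin{itemize}[nosep]
\item Draw the path $Z_0$ with its values from their true law, given $\cD$ and the values on $N$. Fail if $W_0\cap P\ne\spn{V_j\cup N}$.
\item For $i=1,\dots,A$, compute the points $Z_i$ and copy the values on $W_i\cap P$ from $h$. Draw the remaining values on $W_i$ from their true law, given $\cD$ and the values on $W_{i-1}+(W_i\cap P)$.
\end{itemize}
The map also fails if it must condition on a null event.

Let $G_0$ be uniform among the oracles that agree with $O$ on $V_j$. We claim that
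\begin{equation}\label{eq:sim}
\bigl(\cD,h(O),Z_A(O)\bigr)\quad\text{is $O(\gamma_j)$-close to}\quad\bigl(\cD,h(G_0),\Sim(h(G_0))\bigr),
\end{equation}
where $Z_A$ is taken with its values.

To see this, generate the left side in the following order: the values on $N$; then $Z_0$; then, for each $i$, the values on $W_i\cap P$ followed by the rest of $W_i$; and finally the rest of $P$. Modify this process by drawing the values on $N$, on each $W_i\cap P$, and on the rest of $P$ uniformly, subject to consistency with earlier values. By the chain rule and data processing, the divergence between the two processes is at most
\[
d_j(\text{nothing})+\sum_{i=0}^Ad_j(Z_i)\ \le\ d_j .
\]
By Pinsker's inequality they are $\gamma_j$-close. If step $j$ has no restart, then no path entry outside $V_j\cup N$ lies in $\cl(V_j\cup H_j)$, so $W_0\cap P=\spn{V_j\cup N}$ by Lemma~\ref{lem:sep}. Whenever this equality holds, the modified process is exactly $\Sim$ run on a lazily sampled $G_0$. This proves \eqref{eq:sim}.

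\medskip\noindent\emph{Comparing the experiments.}
Let $G_1$ be uniform among the oracles that agree with $O$ on $V_j\cup X$. We describe the law of $(\cD,X,Z_A(O'))$ in the two experiments.

In $\cC_j$, the oracle $O'$ is independent of $X$ given $\cD$. By \eqref{eq:sim}, the law is $O(\gamma_j)$-close to that of $(\cD,X,\Sim(h(G_0)))$.

In $\cC_{j+1}$, drawing $O'$ given $(\cD,h(O))$ instead of given $\cK_{j+1}$ changes the law by at most $2\pi_j$. By \eqref{eq:sim}, replacing $Z_A(O')$ with $\Sim(h(O))$ then changes it by $O(\gamma_j)$. By the bound on $d_j$ for the tester's context, so does replacing $h(O)$ with $h(G_1)$. Hence the law is $O(\gamma_j)$-close to that of $(\cD,X,\Sim(h(G_1)))$.

Now stop $\Sim$ once it has produced $Z_i$ with its values, where $0\le i<A$. It has then read its oracle only inside $W_i$. As long as the subspace it reads is independent of $X$ over $V_j$, the answers of $G_0$ and $G_1$ have the same law. We bound the probability, under $G_0$, that this independence fails.
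\begin{itemize}[nosep]
\item For $i\ge1$ it is at most $f(j,i)+O(\gamma_j)$, by the description of $\cC_j$.
\item For $i=0$, only $N(G_0)$ is read. The frontiers lie in layers of $B_t$, so they are outside $X$ except with probability $\zeta$. They are outside $V_j$ by definition. Each entry outside $X\cup V_j$ has a uniform value, so its successor lies in $X\cup V_j$ with probability at most $2Q/2^n$. If all of $N(G_0)$ avoids $X\cup V_j$, then independence follows from Lemma~\ref{lem:sep}, since both views contain their closures. The total is at most $\zeta+2Q^2/2^n\le f(j,0)$.
\end{itemize}
Therefore the laws of $(\cD,X,Z_i(O'))$ in $\cC_j$ and $\cC_{j+1}$, values included, are within distance $f(j,i)+O(\gamma_j)$. These variables determine the points of $Z_{i+1}(O')$.

\medskip\noindent\emph{The batch covers the next level.}
Imagine drawing all $M_t$ samples in (2a). Let $U_e$ be the subspace defined like $U$, but from the first $e$ samples. Suppose that $X$ and the set $Z_A$ of sample $e+1$ are not independent over $U_e$. Then $\dim(\spn X+U_{e+1})/U_{e+1}<\dim(\spn X+U_e)/U_e$. This happens for at most $|X|$ values of $e$. In $\cC_j$, the oracle $O'$ is distributed as the next sample, and $e$ is uniform. Hence $X$ and $Z_{i+1}(O')$ are independent over $U$, except with probability $|X|/M_t\le\delta/A$.

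By the comparison above, the same holds in $\cC_{j+1}$, except with probability $\delta/A+f(j,i)+O(\gamma_j)$. In $\cC_{j+1}$, if step $j$ has no restart, then $\spn{V_{j+1}}=U+\spn N$ with $N\subseteq Z_0(O')$. By the modular law, independence over $U$ then implies independence over $V_{j+1}$. We have shown that
\[
f(j+1,i+1)\le f(j,i)+O(\gamma_j)+\delta/A .
\]
Apply this $A$ times, ending at $(j^*,A)$, and average over $j^*$. Each $\gamma_j$ occurs for at most $A$ values of $j^*$, so
\[
\E_{j^*}f(j^*,A)\le\zeta+2\delta+O\Bigl(\frac A{J-A+1}\sum_j\gamma_j\Bigr).
\]
By \eqref{eq:gamma}, the last term is at most $\delta$ for large $C_1$.
\end{proof}

\subsubsection{Splicing two oracles}

\begin{claim}\label{clm:splice}
For every $j$, the following event has probability $O(\delta)$ in $\cC_j$: we have $I\ne\emptyset$ and $m_t(O')\ne m_t(O)$, and $X$ and $Z_A(O')$ are independent over $V_j$.
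\end{claim}

\begin{proof}
Fix the barriers, $\rho_{\le t}$, and the coins of $\Pi_t$. We first discard three events, each of probability at most $2^{-c}\le\delta$.

By Lemma~\ref{lem:restart}, we may assume that the predictor has at most $4c/n$ restarts. By \eqref{eq:par}, the pair $\beta$ consisting of $\tau$ and the predictor's restart list then takes at most $2^{2c}$ values.

Likewise, we may assume that the tester has at most $(4c+2s\log(6/\delta))/n$ restarts. By \eqref{eq:par} there are then at most $2^{c+s}$ possible lists. So the triple $\beta'$ consisting of $m$, $I$, and the tester's list takes at most $2^{2c+s}(6/\delta)^s$ values.

A value of $\cK_j$ is specified by $\beta$ and a leaf $\Lambda$ of the flag-free version of the first $j$ steps of $\Pi_t$. We regard a leaf as the affine space of oracles that reach it. Let $\Omega\subseteq\Lambda$ be the event that $\cK_j$ takes this value. We discard the values with $\Pr[\Omega]<2^{-3c}\Pr[\Lambda]$. Since the leaves for each $\beta$ are disjoint, these values have total probability at most $2^{-c}$.

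Now fix $\omega$. An outcome in the remaining event specifies $(\beta,\Lambda)$. It specifies $\beta'$, and a leaf $\Xi$ of the flag-free tester at which all $s$ runs accept. It also specifies a leaf $\Sigma$ of the prover's decision tree, at which the prefix is $\tau$ and the $t$-th message is not $m$. The oracles $O$ and $O'$ are independent given $\cK_j$. So the probability of this outcome is at most
\[
\frac{\Pr[\Lambda\cap\Xi]\,\Pr[\Lambda\cap\Sigma]}{\Pr[\Omega]}
\ \le\ 2^{3c}\,\frac{\Pr[\Lambda\cap\Xi]\,\Pr[\Lambda\cap\Sigma]}{\Pr[\Lambda]}
\ =\ 2^{3c}\,\Pr[\Lambda\cap\Xi\cap\Sigma],
\]
where the equality uses independence over $V_j$.

For fixed $(\beta,\beta')$, the sets $\Lambda\cap\Xi\cap\Sigma$ are disjoint. Every oracle $F$ in one of them has honest prefix $\tau$ and $m_t(F)\ne m$. Yet on $F$, the flag-free tester for $(\tau,\beta')$ sees $s$ accepting runs.

Fix $(\beta,\beta')$ and any $F$ with honest prefix $\tau$ and $m_t(F)\ne m$, and let $\omega$ be random. Each run of the flag-free tester is a prover strategy that first deviates in round $t$. Indeed, its messages depend only on earlier runs, on its own coins, and on the verifier's coins sent so far. By unambiguity, or by soundness if $t=0$, each run is accepted with probability at most $\eps$ given the earlier ones. So all $s$ runs accept with probability at most $\eps^s$. Summing over $(\beta,\beta')$, the remaining event has probability at most
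\[
2^{3c}\cdot2^{2c}\cdot2^{2c+s}(6/\delta)^s\cdot\eps^s=2^{7c}(12\eps/\delta)^s\le2^{7c-s}=2^{-c}.\qedhere
\]
\end{proof}

\subsubsection{Putting it together}\label{sec:finish}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
The difference $p_{t+1}-p_t$ is the probability that all later predictors are right while $\Pi_t$ is wrong. By the definition of goodness, the later predictors are all right and $O$ is not good with probability at most $\delta$.

It remains to bound the probability that $O$ is good and $\Pi_t$ is wrong. The output of $\Pi_t$ is $m_t(O')$ in the experiment $\cC_{j^*}$. So this event implies one of three events: $O$ is good and $I=\emptyset$; or $X$ and $Z_A(O')$ are not independent over $V_{j^*}$; or the event of Claim~\ref{clm:splice} occurs. These have probability $O(\delta)$ by \eqref{eq:chernoff}, by Claims~\ref{clm:avoid} and~\ref{clm:indep}, and by Claim~\ref{clm:splice}, respectively.
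\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:step}, $p_0\ge1-O(\ell\delta)$. Choose $C_0$ so that $p_0\ge1/2$. Then $\Pi_0$, whose input is empty, outputs $m_0=Y_T$ with probability at least $1/2$.

Append to $\Pi_0$ a stage that names $(T,y)$, where $y$ is its output. Suppose there is no restart before this stage. Then the path entries in the view form a prefix of the path, and each step passes exactly one layer of $B_0$. The set $B_0$ has $\lambda>J$ layers, all smaller than $T$. So $w_T$ is neither in the view nor a frontier, and a correct output makes it a restart.

Thus a correct output implies at least one restart. By Lemma~\ref{lem:restart} with $b=0$, this has probability at most $2^{-n/2}<1/2$, a contradiction.
\end{proof}

\begin{thebibliography}{CHKX26}

\bibitem[AB18]{AB18}
B.~Ayd{\i}nl{\i}o\u{g}lu and E.~Bach.
Affine relativization: Unifying the algebrization and relativization barriers.
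\emph{ACM Transactions on Computation Theory}, 2018.

\bibitem[AW09]{AW09}
S.~Aaronson and A.~Wigderson.
Algebrization: A new barrier in complexity theory.
\emph{ACM Transactions on Computation Theory}, 2009.

\bibitem[BGHK25]{BGHK25}
B.~Berger, R.~Goyal, M.~M. Hong, and Y.~T. Kalai.
Efficiently batching unambiguous interactive proofs.
In \emph{FOCS}, 2025. arXiv:2510.19075.

\bibitem[BI87]{BI87}
M.~Blum and R.~Impagliazzo.
Generic oracles and oracle classes.
In \emph{FOCS}, 1987.

\bibitem[BM09]{BM09}
B.~Barak and M.~Mahmoody-Ghidary.
Merkle puzzles are optimal.
In \emph{CRYPTO}, 2009.

\bibitem[CHKX26]{CHKX26}
L.~Chen, M.~M. Hong, Y.~T. Kalai, and Z.~Xi.
Towards a doubly efficient $\IP=\PSPACE$.
arXiv:2606.21799, 2026.

\bibitem[GKR15]{GKR15}
S.~Goldwasser, Y.~T. Kalai, and G.~N. Rothblum.
Delegating computation: Interactive proofs for muggles.
\emph{Journal of the ACM}, 2015.

\bibitem[GRY25]{GRY25}
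Z.~Guan, A.~Riazanov, and W.~Yuan.
Breaking verifiable delay functions in the random oracle model.
In \emph{CRYPTO}, 2025.

\bibitem[IR89]{IR89}
R.~Impagliazzo and S.~Rudich.
Limits on the provable consequences of one-way permutations.
In \emph{STOC}, 1989.

\bibitem[LFKN92]{LFKN92}
C.~Lund, L.~Fortnow, H.~Karloff, and N.~Nisan.
Algebraic methods for interactive proof systems.
\emph{Journal of the ACM}, 1992.

\bibitem[MMV11]{MMV11}
M.~Mahmoody, T.~Moran, and S.~Vadhan.
Time-lock puzzles in the random oracle model.
In \emph{CRYPTO}, 2011.

\bibitem[MSW20]{MSW20}
M.~Mahmoody, C.~Smith, and D.~J. Wu.
Can verifiable delay functions be based on random oracles?
In \emph{ICALP}, 2020.

\bibitem[Rot26]{Rot26}
G.~N. Rothblum.
Doubly-efficient interactive arguments for bounded-space from one-way functions.
ECCC TR26-111, 2026.

\bibitem[RRR16]{RRR16}
O.~Reingold, G.~N. Rothblum, and R.~D. Rothblum.
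Constant-round interactive proofs for delegating computation.
In \emph{STOC}, 2016.

\bibitem[Sha92]{Sha92}
A.~Shamir.
$\IP=\PSPACE$.
\emph{Journal of the ACM}, 1992.

\bibitem[Unr07]{Unr07}
D.~Unruh.
Random oracles and auxiliary input.
In \emph{CRYPTO}, 2007.

\end{thebibliography}

\end{document}
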